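# A proof of the Choban–Gutev–Nedev selection conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every lower semicontinuous mapping from a countably paracompact, collectionwise normal space to the nonempty closed convex subsets of a reflexive Banach space has a continuous selection. This settles the Choban–Gutev–Nedev conjecture. The theorem holds for all weakly K-analytic Banach spaces, and so for all weakly compactly generated ones. For monotonically normal domains, the admissible ranges are exactly the Banach spaces with Corson's property (C). For the domains in the conjecture, property (C) is necessary but not sufficient. All results are in ZFC.

## 1. Introduction

Spaces are Hausdorff and Banach spaces are real. Write $\mathcal F_c(E)$ for the family of nonempty closed convex subsets of a Banach space $E$. A set-valued mapping $\Phi$ from $X$ to $E$ is *lower semicontinuous* (l.s.c.) if $\{x:\Phi(x)\cap U\ne\emptyset\}$ is open for every norm-open $U\subset E$. We say that $(X,E)$ has the *selection property* if every l.s.c. $\Phi:X\to\mathcal F_c(E)$ has a continuous selection, that is, a continuous $f:X\to E$ with $f(x)\in\Phi(x)$ for all $x$.

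Michael [11] proved that $X$ is paracompact if and only if $(X,E)$ has the selection property for every Banach space $E$. His proof of necessity uses $E=\ell_1(\Gamma)$. The following problem, stated in [2], asks for the corresponding theorem for reflexive ranges.

**The Choban–Gutev–Nedev conjecture.** *If $X$ is countably paracompact and collectionwise normal, and $E$ is a Hilbert space or, more generally, a reflexive Banach space, then $(X,E)$ has the selection property.*

### Previous results

The surveys [5, 15] give the history and further references.

* Nedev [13] proved the reflexive case for $X=\omega_1$. Choban and Nedev [2] extended it to generalized ordered spaces.
* Shishkov proved the Hilbert space case (see [6, Theorem 1.2] and [15]).
* Shishkov proved the reflexive case under each of three additional hypotheses: $X$ has a paracompact Dieudonné completion, $X$ is hereditarily collectionwise normal, or $X$ is $\mathfrak c$-paracompact (see [15, 17]).
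* The reflexive case also holds if every weak $\theta$-cover of $X$ has a locally finite open refinement (see [5]).

The general reflexive case is recorded as open in [15] and is discussed in [5]. To my knowledge it has remained open.

### New results

A space is *$\tau$-collectionwise normal* if every discrete family of at most $\tau$ closed sets can be separated by disjoint open sets. A Banach space is *weakly K-analytic* if it is K-analytic in its weak topology. This class contains all reflexive spaces, all spaces $c_0(\Gamma)$, and more generally all closed subspaces of weakly compactly generated spaces [19].

**Theorem A.** *Let $E\neq\{0\}$ be a weakly K-analytic Banach space of density $\tau$. Then $(X,E)$ has the selection property if and only if $X$ is countably paracompact and $\tau$-collectionwise normal. In particular, the Choban–Gutev–Nedev conjecture is true.*

For weakly compact values, more ranges are allowed.

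**Theorem B.** *Let $X$ be countably paracompact and collectionwise normal, and let $E$ have a strong Markushevich basis. Then every l.s.c. mapping from $X$ to the nonempty weakly compact convex subsets of $E$ has a continuous selection.*

Theorem B applies, for example, to all weakly Lindelöf determined spaces [8, Chapter 5].

A Banach space has *Corson's property* (C) if every family of closed convex sets with the countable intersection property has nonempty intersection. Generalized ordered spaces are monotonically normal [9], so the next theorem gives the exact class of ranges in the theorems of Nedev and Choban–Nedev.

**Theorem C.** *For a Banach space $E$, the following are equivalent.*

1. *$E$ has property (C).*
2. *$(X,E)$ has the selection property for every monotonically normal $X$.*
3. *$(\omega_1,E)$ has the selection property.*

**Theorem D.** *There are a countably paracompact, collectionwise normal space $X$ and a Banach space $E$ with property (C) such that $(X,E)$ fails the selection property.*

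### Method

Our closing-off step parallels an argument of Feng, Gruenhage and Shen [4, Proposition 4.1]. Given an l.s.c. mapping on a countable domain, they close off a countable subset of the range under countably many choices of witnesses. They then apply a theorem of Michael inside that subset.

For our domains no single countable set suffices, so we let the countable set vary with the point. It will be the set of values of countably many locally constant partial maps. Such varying sets can still be closed off under arbitrary, even discontinuous, operations (Section 2). We find an initial one in $c_0(\Gamma)$ (Section 3), and closing off transfers it to $E$ (Section 4). Theorem C uses pressing down, as does [4, Proposition 3.1].

We use the following standard fact freely [3, §5.2]. In a normal countably paracompact space, every countable open cover has a closed shrinking and a locally finite partition of unity whose closed supports lie in the corresponding members of the cover.

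## 2. Closing off a varying countable set

A *system in a set $S$ over $X$* is a countable family $\mathcal H$ of locally constant maps $h:\operatorname{dom}h\to S$ whose domains are open in $X$. Put
$$\mathcal H(x)=\{h(x):h\in\mathcal H,\ x\in\operatorname{dom}h\}.$$
A countable union of systems is a system.

**Lemma 2.1 (closing off).** *Let $\mathcal H$ be a system in $S$. Let $R$ assign a nonempty countable subset of a set $S'$ to every nonempty finite sequence in $S$. Then there is a system $\mathcal H'$ in $S'$ such that, for all $x$,*
$$\mathcal H'(x)=\bigcup\{R(s_1,\dots,s_n):n\ge1,\ s_1,\dots,s_n\in\mathcal H(x)\}.$$

*Proof.* Enumerate $R(t)=\{R_j(t):j<\omega\}$, allowing repetitions. For $j<\omega$ and $h_1,\dots,h_n\in\mathcal H$, take the map $x\mapsto R_j(h_1(x),\dots,h_n(x))$ on $\bigcap_i\operatorname{dom}h_i$. It is locally constant, and there are countably many such maps. ∎

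**Lemma 2.2.** *Let $Q$ be closed in a $\tau$-collectionwise normal space $X$. Every locally constant map on $Q$ with at most $\tau$ values extends to a locally constant map on an open subset of $X$.*

*Proof.* The fibres form a discrete family of closed subsets of $X$. Separate them by disjoint open sets. ∎

Let $\Phi$ be an l.s.c. mapping from a subspace $F\subset X$ to a Banach space $E$. A system $\mathcal H$ in $E$ over $X$ is *$\varepsilon$-close to $\Phi$ at $x\in F$* if some $y\in\mathcal H(x)$ satisfies $\operatorname{dist}(y,\Phi(x))<\varepsilon$. By local constancy and lower semicontinuity, the set of such points $x$ is open in $F$.

The next lemma is Michael's approximation argument. Only countable covers occur in it.

**Lemma 2.3.** *Let $X$ be normal and countably paracompact. Let $\mathcal K$ be either $\mathcal F_c(E)$ or the family of its weakly compact members. Suppose that for every l.s.c. $\Phi:X\to\mathcal K$ and every $\varepsilon>0$, some system is $\varepsilon$-close to $\Phi$ at all points. Then every l.s.c. $\Phi:X\to\mathcal K$ has a continuous selection.*

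*Proof.* If $\{h_n:n<\omega\}$ is everywhere $\varepsilon$-close to $\Phi$, the sets
$$O_n=\{x\in\operatorname{dom}h_n:\operatorname{dist}(h_n(x),\Phi(x))<\varepsilon\}$$
form an open cover of $X$. Take a locally finite partition of unity $(p_n)$ with the closed support of $p_n$ in $O_n$. Then $f=\sum p_nh_n$ is continuous. By convexity, $\operatorname{dist}(f(x),\Phi(x))<\varepsilon$ for all $x$.

Now put $\Phi_0=\Phi$. Given an l.s.c. $\Phi_n:X\to\mathcal K$, choose a continuous $f_n$ with $\operatorname{dist}(f_n(x),\Phi_n(x))<2^{-n}$ for all $x$, and put
$$\Phi_{n+1}(x)=\overline{\{y\in\Phi_n(x):\|y-f_n(x)\|<2^{-n}\}}.$$
This mapping has values in $\mathcal K$ and is l.s.c. by [11, Propositions 2.3 and 2.5]. We have $\|f_{n+1}(x)-f_n(x)\|\le 2^{-n}+2^{-n-1}$. The uniform limit of $(f_n)$ is a continuous selection of $\Phi$. ∎

## 3. Convex sets in $c_0(\Gamma)$

**Proposition 3.1.** *Let $\tau$ be infinite, let $X$ be countably paracompact and $\tau$-collectionwise normal, and let $|\Gamma|\le\tau$. Let $F\subset X$ be closed, and let $\Psi$ be an l.s.c. mapping from $F$ to the nonempty convex subsets of $c_0(\Gamma)$. For every $\varepsilon>0$, some system over $X$ is $\varepsilon$-close to $\Psi$ at all points of $F$.*

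Earlier work on the conjecture uses rotundity of the norm (see [5]). We use instead a convex function that is uniformly convex at one prescribed scale.

**Lemma 3.2.** *For every $r>0$ there are $\eta>0$ and a continuous convex function $J:c_0(\Gamma)\to[0,\infty)$ such that*
$$\|z-w\|\ge r\quad\Longrightarrow\quad J(z)+J(w)-2J\left(\tfrac{z+w}2\right)\ge2\eta .$$

*Proof.* Put $\delta=r/4$, $\eta=\delta^2/2$, and
$$\varphi(t)=\big(\max\{|t|-\delta,0\}\big)^2,\qquad J(z)=\sum_{\gamma\in\Gamma}\varphi(z(\gamma)).$$
On the ball of radius $\delta/2$ about $z$, only the finitely many coordinates with $|z(\gamma)|>\delta/2$ contribute. So $J$ is finite and continuous. It is convex because $\varphi$ is.

The derivative $\varphi'$ is Lipschitz, $\varphi''\geq 0$ almost everywhere, and $\varphi''=2$ on $(\delta,\infty)$. Hence for $m\ge0$ and $h\ge2\delta$,
$$\varphi(m+h)+\varphi(m-h)-2\varphi(m)=\int_{-h}^{h}(h-|t|)\varphi''(m+t)\,dt\ \ge\ \int_{h-\delta}^{h}2(h-t)\,dt=\delta^2 .$$
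Since $\varphi$ is even, the same lower bound holds for $m<0$.

If $\|z-w\|\ge r$, then $|z(\gamma)-w(\gamma)|\ge4\delta$ for some $\gamma$. This coordinate contributes at least $\delta^2=2\eta$, and every other coordinate contributes a nonnegative amount. ∎

The next lemma is a form of the known fact that $c_0(\Gamma)$ has arbitrarily fine point-finite uniform covers.

**Lemma 3.3.** *Let $r>0$, and let $L$ be the set of finitely supported vectors with all coordinates in $r\mathbb Z$. For $a\in L$ put*
$$W_a=\{z\in c_0(\Gamma):\|z-a\|<3r,\ \text{ and } |z(\gamma)|>2r\text{ for all }\gamma\in\operatorname{supp}a\}.$$
*These sets form an open cover of $c_0(\Gamma)$. A set of diameter at most $r$ meets $W_a$ for only finitely many $a$.*

*Proof.* The sets are clearly open. Given $z$, let $a(\gamma)$ be a multiple of $r$ nearest to $z(\gamma)$ if $|z(\gamma)|>2r$, and let $a(\gamma)=0$ otherwise. Then $z\in W_a$.

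Fix $z_0$, and suppose that $z\in W_a$ and $\|z-z_0\|\le r$. Then $\operatorname{supp}a$ lies in the finite set $\{\gamma:|z_0(\gamma)|>r\}$, and $\|a\|<\|z_0\|+4r$. Only finitely many $a\in L$ satisfy both conditions. ∎

*Proof of Proposition 3.1.* Call $A\subset F$ *good* if some system over $X$ is $\varepsilon$-close to $\Psi$ at every point of $A$. Countable unions of good sets are good. Every good set lies in a good set that is open in $F$. These facts give the following principle.

> $(*)$ Let $\emptyset=H_0\subset H_1\subset\dots\subset H_n$ be closed subsets of $F$. If every closed set contained in one of the differences $H_i\setminus H_{i-1}$ is good, then $H_n$ is good.

Indeed, if $H_{i-1}$ is good, choose a good relatively open set $O\supset H_{i-1}$. The closed set $H_i\setminus O$ is good by hypothesis, so $H_i$ is good.

Put $r=\varepsilon/3$, and take $J$, $\eta$, $L$ and $W_a$ from the two lemmas. Note that $|L|\le\tau$. For $x\in F$ define
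$$d(x)=\inf\{J(z):z\in\Psi(x)\}\in[0,\infty).$$
Since $J$ is continuous and $\Psi$ is l.s.c., each set $\{d<t\}$ is open in $F$.

*Step 1. Every closed set $H\subset\{k\eta\le d<(k+1)\eta\}$, where $k<\omega$, is good.*

For $x\in H$, consider the nonempty set
$$\Theta(x)=\{z\in\Psi(x):J(z)<(k+1)\eta\}.$$
If $z,w\in\Theta(x)$, their midpoint lies in $\Psi(x)$, so
$$J(z)+J(w)-2J\left(\tfrac{z+w}2\right)<2(k+1)\eta-2k\eta=2\eta .$$
Thus $\operatorname{diam}\Theta(x)\le r$.

Put $U_a=\{x\in H:\Theta(x)\cap W_a\ne\emptyset\}$. This set is open in $H$, because it consists of the points at which $\Psi$ meets the open set $W_a\cap\{J<(k+1)\eta\}$. By Lemma 3.3, the set $P(x)=\{a\in L:x\in U_a\}$ is finite and nonempty for each $x\in H$. Also $\operatorname{dist}(a,\Psi(x))<3r=\varepsilon$ for every $a\in P(x)$.

We now argue as in the Michael–Nagami theorem. The sets $H_i=\{x\in H:|P(x)|\le i\}$ are closed, their union is $H$, and $H_0=\emptyset$. Let $Q\subset H_i\setminus H_{i-1}$ be closed. If $x\in Q$, then $P(x')\supset P(x)$ for all $x'\in Q$ near $x$, and both sets have $i$ elements. So $P$ is locally constant on $Q$.

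Fix a well-ordering of $L$ and apply Lemma 2.2 to the map $x\mapsto\min P(x)$ on $Q$. This shows that $Q$ is good. By $(*)$, each $H_i$ is good, and hence so is $H$.

*Step 2. Every closed set $H\subset\{d<n\eta\}$ is good.*

Apply $(*)$ and Step 1 to the closed sets $H_i=H\cap\{d\ge(n-i)\eta\}$, for $0\le i\le n$.

*Step 3. $F$ is good.*

The countable open cover of $F$ by the sets $\{d<n\eta\}$ has a closed shrinking. Its members are good by Step 2. ∎

## 4. Proofs of Theorems A and B

We need two facts about a weakly K-analytic Banach space $E$.

**(F1)** *There is an injective bounded linear operator $T:E\to c_0(\Gamma)$ for some set $\Gamma$.*

Vašák [20] proved this for the larger class of weakly countably determined spaces. If $E$ has density $\tau$, we may assume $|\Gamma|\le\tau$, by discarding the coordinates that vanish on $T(E)$.

**(F2)** *There are nonempty weakly compact convex sets $K_\sigma$, for $\sigma\in\omega^\omega$, which cover $E$ and satisfy $K_\sigma\subset K_\rho$ whenever $\sigma\le\rho$ coordinatewise.*

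By definition, $E$ is covered by the values of a weakly upper semicontinuous mapping $\sigma\mapsto L_\sigma$ on $\omega^\omega$ with weakly compact values. The set $\bigcup_{\rho\le\sigma}L_\rho$ is weakly compact, because $\{\rho:\rho\le\sigma\}$ is compact. Let $K_\sigma$ be the closed convex hull of this set and $0$. It is weakly compact by Krein's theorem.

For reflexive $E$, one can simply take $K_\sigma$ to be the closed ball of radius $\sigma(0)$.

In the proof below, Mazur's theorem turns weak approximation into norm approximation. Similar uses of it appear in [12, 18].

### Proof of Theorem A: sufficiency

Let $X$ be countably paracompact and $\tau$-collectionwise normal. Let $\Phi:X\to\mathcal F_c(E)$ be l.s.c., and let $\varepsilon>0$. By Lemma 2.3, it suffices to find a system that is everywhere $2\varepsilon$-close to $\Phi$.

*Step 1. A tree of convex sets.* For $s\in\omega^{<\omega}$ put
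$$C_s=\bigcup\{K_\sigma:\sigma\text{ extends }s\}.$$
The union is directed, so $C_s$ is convex. Also $C_\emptyset=E$ and $C_s=\bigcup_nC_{s^\frown n}$. We claim that, for each $\sigma\in\omega^\omega$,

$$\text{if } y_k\in C_{\sigma|k}\text{ for all }k\ge1,\text{ then }\{y_k:k\ge1\}\text{ is relatively weakly compact.}\tag{1}$$

Choose $\sigma_k$ extending $\sigma|k$ with $y_k\in K_{\sigma_k}$. Since $\sigma_k(i)=\sigma(i)$ for $k>i$, the number $\rho(i)=\max_k\sigma_k(i)$ is finite. All the $y_k$ lie in $K_\rho$, which proves (1).

*Step 2. A tree of closed sets.* The sets
$$O_s=\{x\in X:\operatorname{dist}(c,\Phi(x))<\varepsilon\text{ for some }c\in C_s\}$$
are open, with $O_\emptyset=X$ and $O_s=\bigcup_nO_{s^\frown n}$. Put $F_\emptyset=X$. Given a closed set $F_s\subset O_s$, shrink its countable open cover $\{F_s\cap O_{s^\frown n}:n<\omega\}$. This yields closed sets with
$$F_{s^\frown n}\subset O_{s^\frown n},\qquad F_s=\bigcup_nF_{s^\frown n}.$$

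*Step 3. Choosing witnesses and closing off.* Let $s$ have length $k\ge1$. For $x\in F_s$ put
$$\Psi_s(x)=\{c\in C_s:\operatorname{dist}(c,\Phi(x))<\varepsilon\}.$$
This set is nonempty and convex. For each $c$, the set $\{x\in F_s:c\in\Psi_s(x)\}$ is open in $F_s$. Hence $x\mapsto T\Psi_s(x)$ is l.s.c. and convex-valued. Proposition 3.1 gives a system $\mathcal G_s$ in $c_0(\Gamma)$ over $X$ that is $1/k$-close to $T\Psi_s$ at every point of $F_s$.

For each $z\in c_0(\Gamma)$ choose $r_s(z)\in C_s$, in such a way that $\|z-Tr_s(z)\|<1/k$ whenever $\operatorname{dist}(z,TC_s)<1/k$. The maps $r_s\circ g$, for $s\ne\emptyset$ and $g\in\mathcal G_s$, form a system $\mathcal H_0$ in $E$. By Lemma 2.1 there is a system $\mathcal H$ such that $\mathcal H(x)$ is the set of all rational convex combinations of points of $\mathcal H_0(x)$.

*Step 4. Verification.* Fix $x\in X$. By Step 2 there is $\sigma\in\omega^\omega$ with $x\in F_{\sigma|k}$ for all $k$. For $k\ge1$, choose $z_k\in\mathcal G_{\sigma|k}(x)$ and $v_k\in\Psi_{\sigma|k}(x)$ with $\|z_k-Tv_k\|<1/k$. Put $u_k=r_{\sigma|k}(z_k)$. Then
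$$u_k\in\mathcal H_0(x),\qquad u_k,v_k\in C_{\sigma|k},\qquad \|T(u_k-v_k)\|<2/k .$$

By (1), the sequence $(u_k-v_k)$ has a weak cluster point $w$. Since $T$ is weak-to-weak continuous, $Tw=0$, and so $w=0$. By Mazur's theorem, $0$ lies in the norm closure of the convex hull of this sequence. Hence there are rational numbers $\lambda_1,\dots,\lambda_m\ge0$ with sum $1$ such that
$$\Big\|\sum_k\lambda_ku_k-\sum_k\lambda_kv_k\Big\|<\varepsilon .$$
The first sum belongs to $\mathcal H(x)$. The second is at distance less than $\varepsilon$ from the convex set $\Phi(x)$, because each $v_k$ is. So $\mathcal H$ is $2\varepsilon$-close to $\Phi$ at $x$. ∎

### Proof of Theorem A: necessity

This direction is standard. Since $E$ contains a line, $(X,\mathbb R)$ has the selection property. So $X$ is normal and countably paracompact by [11, Theorem 3.1″].

Let $\{A_i:i<\tau\}$ be a discrete family of closed sets. Choose points $y_i\in E$, for $i<\tau$, at mutual distances at least $1$. This is possible because a maximal $1$-separated set $M$ is infinite and $\bigcup_{n\geq1} n^{-1}M$ is dense.

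Put $\Phi(x)=\{y_i\}$ on $A_i$, and $\Phi(x)=E$ elsewhere. This mapping is l.s.c. If $f$ is a continuous selection, the open sets $\{x:\|f(x)-y_i\|<1/2\}$ separate the $A_i$. ∎

### Proof of Theorem B

A strong Markushevich basis is a biorthogonal family $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ in $E\times E^*$ such that
$$y\in\overline{\operatorname{span}}\{e_\gamma:e_\gamma^*(y)\ne0\}\qquad\text{for every }y\in E.\tag{2}$$
Rescale so that $\|e^*_\gamma\|=1$. Then $Ty=(e_\gamma^*(y))_\gamma$ defines a bounded operator into $c_0(\Gamma)$.

Let $\Phi$ be l.s.c. with nonempty weakly compact convex values. Then $T\Phi$ is l.s.c., and its values are convex and weakly compact, hence closed. By Theorem A it has a continuous selection $g:X\to c_0(\Gamma)$.

Apply Proposition 3.1 to $x\mapsto\{g(x)\}$ with $\varepsilon=1/n$ for each $n\geq1$, and take the union of the resulting systems. This gives a system $\mathcal G$ with $g(x)\in\overline{\mathcal G(x)}$ for all $x$. In particular,
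$$\operatorname{supp}g(x)\subset\Gamma(x):=\bigcup_{z\in\mathcal G(x)}\operatorname{supp}z .$$
Supports in $c_0(\Gamma)$ are countable. So Lemma 2.1 gives a system $\mathcal H$ such that $\mathcal H(x)$ is the rational linear span of $\{e_\gamma:\gamma\in\Gamma(x)\}$.

Choose $y\in\Phi(x)$ with $Ty=g(x)$. By (2), $y\in\overline{\mathcal H(x)}$. Thus $\mathcal H$ is everywhere $\varepsilon$-close to $\Phi$ for every $\varepsilon>0$, and Lemma 2.3 applies. ∎

## 5. Proof of Theorem C

The first lemma is essentially due to Pol [14]. We include its proof.

**Lemma 5.1.** *If $E$ fails (C), there are $\varepsilon>0$ and vectors $y_\alpha$, for $\alpha<\omega_1$, such that $\operatorname{dist}(Z_\alpha,D_\alpha)\ge\varepsilon$ for all $\alpha$, where*
$$Z_\alpha=\overline{\operatorname{span}}\{y_\beta:\beta<\alpha\},\qquad D_\alpha=\overline{\operatorname{conv}}\{y_\beta:\beta\ge\alpha\}.$$

*Proof.* Call a family $\mathcal C\subset\mathcal F_c(E)$ *bad* if it is closed under countable intersections and has empty intersection. Since $E$ fails (C), there is a bad family $\mathcal C_0$.

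We claim that there are a bad family $\mathcal C$ and $\varepsilon>0$ such that every point of $E$ is at distance at least $\varepsilon$ from some member of $\mathcal C$. Suppose not. Given a bad family $\mathcal C_n$, choose $a_n$ at distance less than $2^{-n}$ from each of its members. Intersecting these members with the closed ball of radius $2^{-n}$ about $a_n$ gives a bad family $\mathcal C_{n+1}$. The sequence $(a_n)$ is Cauchy, and its limit lies in every member of $\mathcal C_0$. This contradiction proves the claim.

By closure under countable intersections, every separable subspace is at distance at least $\varepsilon$ from some member of $\mathcal C$. So we can recursively choose decreasing sets $C_\alpha\in\mathcal C$ with $\operatorname{dist}(Z_\alpha,C_\alpha)\ge\varepsilon$, and points $y_\alpha\in C_\alpha$. Then $D_\alpha\subset C_\alpha$. ∎

**Lemma 5.2.** *Let $E$ have (C), let $S$ be a subspace of an ordinal, and let $\Phi:S\to\mathcal F_c(E)$ be l.s.c. For every $\varepsilon>0$ there is a locally constant $h:S\to E$ with $\operatorname{dist}(h(x),\Phi(x))<\varepsilon$ for all $x$.*

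*Proof.* We show by induction on $\lambda$ that such a map exists on $S\cap\lambda$. The case $\lambda=0$ is trivial, as is the case $\lambda=\beta+1$ with $\beta\notin S$.

Suppose $\lambda=\beta+1$ with $\beta\in S$. Any point of $\Phi(\beta)$ serves as a constant value on some clopen neighbourhood $S\cap[\gamma,\beta]$ of $\beta$. Use the induction hypothesis on $S\cap\gamma$.

Now let $\lambda$ be a limit ordinal of cofinality $\theta$. Let $(\lambda_i)_{i<\theta}$ be strictly increasing, continuous and cofinal in $\lambda$. Suppose first that it can be chosen with $\lambda_i\notin S$ for all limit $i$. Then $S\cap\lambda$ is partitioned into the clopen sets $S\cap[0,\lambda_0]$ and $S\cap(\lambda_i,\lambda_{i+1}]$. The induction hypothesis applies to each of them.

Otherwise $\theta>\omega$, and the set $I$ of limit $i<\theta$ with $\lambda_i\in S$ is stationary. For $i\in I$, choose $y_i\in\Phi(\lambda_i)$ and $p(i)<i$ such that
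$$\operatorname{dist}(y_i,\Phi(\xi))<\varepsilon/2\quad\text{for all }\xi\in S\cap(\lambda_{p(i)},\lambda_i].$$
By the pressing down lemma, $p$ takes some value $j$ on an unbounded set. Hence the closed convex sets
$$\{y\in E:\operatorname{dist}(y,\Phi(\xi))\le\varepsilon/2\},\qquad \xi\in S\cap(\lambda_j,\lambda),$$
have the countable intersection property. By (C) they have a common point. Use it as the value of $h$ on $S\cap(\lambda_j,\lambda)$, and use the induction hypothesis on $S\cap[0,\lambda_j]$. ∎

*Proof of Theorem C.* (1)⇒(2). A monotonically normal space $X$ is collectionwise normal [9] and countably paracompact [16]. We use the following theorem of Balogh and Rudin [1].

> Every open cover of a monotonically normal space $X$ has a $\sigma$-disjoint open partial refinement $\mathcal V$ such that $X\setminus\bigcup\mathcal V$ is the union of a discrete family of closed sets, each homeomorphic to a stationary subset of a regular uncountable cardinal.

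Given $\Phi$ and $\varepsilon$, apply this to the cover by the sets $\{x:\operatorname{dist}(y,\Phi(x))<\varepsilon\}$, for $y\in E$. Each of the countably many disjoint families making up $\mathcal V$ defines a locally constant map on its union. Together these maps form a system that is $\varepsilon$-close to $\Phi$ on $\bigcup\mathcal V$. Lemmas 5.2 and 2.2 give one further map, which handles the closed set $X\setminus\bigcup\mathcal V$. Now apply Lemma 2.3.

(2)⇒(3). The space $\omega_1$ is monotonically normal.

(3)⇒(1). Suppose $E$ fails (C), and take the sets $D_\alpha$ from Lemma 5.1. They decrease, so $\alpha\mapsto D_\alpha$ is l.s.c. on $\omega_1$. Their intersection is empty, because every point of $D_0$ lies in some $Z_\alpha$. A continuous map from $\omega_1$ to a metric space is eventually constant, so there is no continuous selection. ∎

## 6. Proof of Theorem D

The domain is a refinement $\Lambda$ of the real line, built by van Douwen's technique [21]. We give the construction for completeness. The range is $C_0(\Lambda)$. Write $\operatorname{cl}_e$ for Euclidean closure.

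### The space $\Lambda$

Well-order $\mathbb R$ in type $\mathfrak c$ by $\prec$. List as $(A^\xi_n)_{n<\omega}$, for $\xi<\mathfrak c$, all sequences of countable subsets of $\mathbb R$ for which $\bigcap_n\operatorname{cl}_eA_n^\xi$ is uncountable. Each such intersection has cardinality $\mathfrak c$. Since $\operatorname{cf}\mathfrak c>\omega$, we can recursively choose distinct points $x_\xi\in\bigcap_n\operatorname{cl}_eA^\xi_n$ that lie $\prec$-above all points of $\bigcup_nA^\xi_n$.

Choose $p^\xi_j\in\bigcup_nA_n^\xi$ with $|p_j^\xi-x_\xi|<2^{-j-1}$, so that for each $n$ we have $p^\xi_j\in A_n^\xi$ for infinitely many $j$. By $\prec$-recursion define
$$V_k(x_\xi)=\{x_\xi\}\cup\bigcup_{j\ge k}V_{j+1}(p_j^\xi),$$
and put $V_k(x)=\{x\}$ for all other points $x$.

By induction, the sets $V_k(x)$ are countable, decrease with $k$, and lie within $2^{-k}$ of $x$. Also, each $y\in V_k(x)$ satisfies $V_l(y)\subset V_k(x)$ for some $l$. So these sets are open neighbourhood bases for a topology finer than the Euclidean one. Call the resulting space $\Lambda$.

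Another induction shows that each $V_k(x)$ is compact. Thus $\Lambda$ is first countable and locally compact, and its compact subsets are countable. It also has the following property.

> (†) If $F_n$, for $n<\omega$, are closed in $\Lambda$ and $\bigcap_nF_n=\emptyset$, then $\bigcap_n\operatorname{cl}_eF_n$ is countable.

Otherwise, countable Euclidean-dense subsets of the $F_n$ form a listed sequence $(A^\xi_n)_n$. Since $p_j^\xi\to x_\xi$ in $\Lambda$, we get $x_\xi\in\bigcap_nF_n$.

*$\Lambda$ is normal.* Let $F$ and $G$ be disjoint closed sets. By (†), the set $N=\operatorname{cl}_eF\cap\operatorname{cl}_eG$ is countable. Use rational intervals for the points outside $N$ and basic neighbourhoods for the points of $N$. This gives a countable open cover of $\Lambda$ by sets whose closures miss $F$ or miss $G$. The usual proof that regular Lindelöf spaces are normal now separates $F$ and $G$.

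*$\Lambda$ is countably paracompact.* Let $\{U_n:n<\omega\}$ be an open cover. The sets $\mathbb R\setminus\operatorname{cl}_e(\Lambda\setminus U_n)\subset U_n$ are $F_\sigma$. By (†), they cover all but countably many points. So the cover has a countable closed refinement. By normality it has a countable cozero refinement, and hence a locally finite open refinement.

*$\Lambda$ is collectionwise normal.* Let $D$ be closed and discrete, and let $D_0\subset D$ be countable and Euclidean-dense in $D$. Applying (†) to $D_0$ and $D\setminus D_0$ shows that $D$ is countable. So discrete families of nonempty sets are countable, and normality suffices to separate them.

### The pair $(\Lambda,C_0(\Lambda))$ fails the selection property

Put $\Phi(x)=\{u\in C_0(\Lambda):u(x)=1\}$. These sets are nonempty, closed and convex. If $u\in\Phi(x)$, then $u/u(x')\in\Phi(x')$ for $x'$ near $x$, and $u/u(x')\to u$ as $x'\to x$. So $\Phi$ is l.s.c.

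Suppose $f$ is a continuous selection. Closed discrete subsets of $\Lambda$ are countable, so the metric space $f(\Lambda)$ is separable. Each member of $C_0(\Lambda)$ vanishes off a countable set. Hence all members of $f(\Lambda)$ vanish off a single countable set. This contradicts $f(x)(x)=1$ for all $x\in\Lambda$.

### $C_0(\Lambda)$ has property (C)

This is an instance of results of Pol [14]; here is a direct proof.

First, the one-point compactification $K=\Lambda\cup\{\infty\}$ has countable tightness. Only the point $\infty$ needs checking. Let $A\subset\Lambda$ have noncompact closure $F$ in $\Lambda$. If $F$ were countably compact, all its closed subsets would be Euclidean-compact. The two topologies would then agree on $F$, making $F$ compact. So $F$ contains a countably infinite closed discrete set. By first countability, this set lies in the closure of a countable $A_0\subset A$. Then $\infty\in\overline{A_0}$.

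By Malykhin's theorem, finite products of compact spaces of countable tightness have countable tightness [10]. So every $K^n$ has countable tightness.

Suppose $C_0(\Lambda)$ fails (C). Lemma 5.1 and the Hahn–Banach theorem give $\varepsilon>0$, functions $y_\alpha$, and norm-one functionals $\mu_\alpha$, for $\alpha<\omega_1$, such that
$$\mu_\alpha(y_\beta)=0\ \text{ for }\beta<\alpha,\qquad \mu_\alpha(y_\beta)\ge\varepsilon\ \text{ for }\beta\ge\alpha.$$
Passing to an uncountable subfamily, assume $\|y_\alpha\|\le M$ for all $\alpha$.

Compact subsets of $\Lambda$ are countable, so each $\mu_\alpha$ is a purely atomic measure. It is therefore within $\varepsilon/(3M)$ of a finite rational combination $\sum_{i=1}^nq_i\delta_{t_{\alpha,i}}$. After a further thinning, $n$ and the $q_i$ do not depend on $\alpha$.

Put $t_\alpha=(t_{\alpha,1},\dots,t_{\alpha,n})\in K^n$. Define continuous functions on $K^n$ by $g_\beta(s_1,\dots,s_n)=\sum_iq_iy_\beta(s_i)$, where $y_\beta(\infty)=0$. Then
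$$g_\beta(t_\alpha)\ge2\varepsilon/3\ \text{ for }\alpha\le\beta,\qquad g_\beta(t_\alpha)\le\varepsilon/3\ \text{ for }\alpha>\beta .$$
By compactness there is a point $t\in\bigcap_\beta\overline{\{t_\alpha:\alpha>\beta\}}$. By countable tightness, $t\in\overline{\{t_\alpha:\alpha\le\beta\}}$ for some $\beta$. Then $2\varepsilon/3\le g_\beta(t)\le\varepsilon/3$, a contradiction. This proves Theorem D. ∎

## 7. Two concluding remarks

**A question of Gutev and Makala.** The obstruction in Theorem C also answers [7, Question 1], repeated as Question 1 in the arXiv version of [5]. Let $X$ be collectionwise normal, let $\Phi:X\to\mathcal F_c(E)$ be l.s.c., and let $g:X\to E$ be continuous. The question is whether $\Phi$ must have a continuous selection if $\Phi(x)$ is compact whenever $g(x)\notin\Phi(x)$.

The answer is no. The space $X=(\omega+1)\times\omega_1$ is normal and countably compact, hence collectionwise normal. Let $E=\mathbb R\oplus_1\ell_1(\omega_1)$ and $g=0$. Put $\Phi(\omega,\alpha)=\{(1,0)\}$, and for $n<\omega$ put
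$$\Phi(n,\alpha)=\Big\{(t,y):0\le t\le1,\ y\ge0,\ \operatorname{supp}y\subset[\alpha,\omega_1),\ \sum_\beta y(\beta)=2^{-n}t\Big\}.$$
For $n<\omega$, these closed convex sets contain $0$, decrease with $\alpha$, and come within $2^{-n}$ of $(1,0)$. So $\Phi$ is l.s.c. and satisfies the hypothesis.

However, $\bigcap_\alpha\Phi(n,\alpha)=\{0\}$ for each $n<\omega$. A continuous selection $f$ is eventually constant on each $\{n\}\times\omega_1$, so there would be an $\alpha$ with $f(n,\alpha)=0$ for all $n<\omega$. This contradicts $f(\omega,\alpha)=(1,0)$.

**What remains open.** Consider the Banach spaces that have the selection property with every countably paracompact, collectionwise normal domain. By Theorems A, C and D, this class contains the weakly K-analytic spaces and is strictly contained in the class with property (C). I do not know whether it contains all weakly Lindelöf determined spaces. For those spaces, Theorem B settles the case of weakly compact values.

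## References

1. Z. Balogh and M. E. Rudin, *Monotone normality*, Topology Appl. 47 (1992), 115–127.
2. M. Choban and S. Nedev, *Continuous selections for mappings with generalized ordered domain*, Math. Balkanica (N.S.) 11 (1997), 87–95.
3. R. Engelking, *General Topology*, 2nd ed., Heldermann, 1989.
4. Z. Feng, G. Gruenhage and R. Shen, *Continuous selections of lower semicontinuous set-valued mappings*, arXiv:1904.01085.
5. V. Gutev, *Selections and higher separation axioms*, arXiv:1805.07638.
6. V. Gutev, *Continuous selections, function spaces and partitions of unity*, arXiv:2602.21313.
7. V. Gutev and N. R. Loufouma Makala, *Selections, extensions and collectionwise normality*, arXiv:0811.3945.
8. P. Hájek, V. Montesinos, J. Vanderwerff and V. Zizler, *Biorthogonal Systems in Banach Spaces*, Springer, 2008.
9. R. W. Heath, D. J. Lutzer and P. L. Zenor, *Monotonically normal spaces*, Trans. Amer. Math. Soc. 178 (1973), 481–493.
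10. V. I. Malykhin, *On tightness and Suslin number in exp X and in a product of spaces*, Soviet Math. Dokl. 13 (1972), 496–499.
11. E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956), 361–382.
12. A. Moltó, J. Orihuela, S. Troyanski and M. Valdivia, *A Nonlinear Transfer Technique for Renorming*, Lecture Notes in Math. 1951, Springer, 2009.
13. S. Nedev, *A selection example*, C. R. Acad. Bulgare Sci. 40 (1987), no. 11, 13–14.
14. R. Pol, *On a question of H. H. Corson and some related problems*, Fund. Math. 109 (1980), 143–154.
15. D. Repovš and P. V. Semenov, *Continuous selections of multivalued mappings*, in: Recent Progress in General Topology III, Atlantis Press, 2014; arXiv:1401.2257.
16. M. E. Rudin, *Dowker spaces*, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 761–780.
17. I. Shishkov, *Σ-products and selections of set-valued mappings*, Comment. Math. Univ. Carolin. 42 (2001), 203–207.
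18. V. V. Srivatsa, *Baire class 1 selectors for upper semicontinuous set-valued maps*, Trans. Amer. Math. Soc. 337 (1993), 609–624.
19. M. Talagrand, *Espaces de Banach faiblement K-analytiques*, Ann. of Math. 110 (1979), 407–438.
20. L. Vašák, *On one generalization of weakly compactly generated Banach spaces*, Studia Math. 70 (1981), 11–19.
21. E. K. van Douwen, *A technique for constructing honest locally compact submetrizable examples*, Topology Appl. 47 (1992), 179–201.
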